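# Uniqueness, strong convergence and a rate for the granular model of congested crowd motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igbida and Urbano proved that solutions of a Hele-Shaw problem with drift, governed by the $p$-Laplacian, converge weakly along subsequences to a variational solution of a granular crowd model as $p\to\infty$. We prove that the limit problem has a unique density, which obeys an $L^1$ comparison principle, and that the whole family converges strongly in $L^1$, uniformly in time. For regular data the error is $O(p^{-1/2}\log p)$. We also prove that the variational formulation is equivalent to the formulation with a measure flux and a tangential gradient. The results hold in Lipschitz domains, convex or not, with mixed boundary conditions.

## 1. Introduction

### Previous results

Let $Q=(0,T)\times\Omega$. Consider

$$\partial_tu-\operatorname{div}\big(|\nabla v|^{p-2}\nabla v-uV\big)=f,\qquad 0\le u\le1,\quad v\ge0,\quad(1-u)v=0,\tag{$P_p$}$$

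with $u(0)=u_0$, with $v=0$ on an exit $\Gamma\subset\partial\Omega$, and with zero flux on the rest of the boundary. Its formal limit is the granular model

$$\partial_tu-\operatorname{div}(m\nabla v-uV)=f,\qquad|\nabla v|\le1,\quad m\ge0,\quad m(1-|\nabla v|)=0,\tag{$P_\infty$}$$

with the same side conditions.

Ennaji, Igbida and Jradi [EIJ] introduced $(P_\infty)$ and posed the questions of existence and uniqueness. The best result we know of is due to Igbida and Urbano [IU, Theorem 2.2]. They consider a smooth domain and a Sobolev drift with bounded divergence. They show that a subsequence of $(u_p,v_p)$ converges weakly to a variational solution, and they leave open the equivalence with a flux formulation [IU, Remark 2.1]. The model has since been coupled with Hughes' route choice in [EIJU].

For the linear case $p=2$ there are uniqueness theorems [DM, I] and local $BV$ estimates [EIKM]. Uniqueness is also known when the gradient constraint is imposed on the transported quantity itself [RS]. These results do not cover $(P_\infty)$, in which both the density and the flux are multivalued functions of the pressure $v$. We know of no earlier uniqueness theorem, strong convergence result or convergence rate for this problem.

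### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain with outer normal $n$. Let $\Gamma\subset\partial\Omega$ be closed and nonempty. The wall is $\Sigma=\overline{\partial\Omega\setminus\Gamma}$. Put $d_\Sigma=\operatorname{dist}(\cdot,\Sigma)$, with $d_\Sigma=\infty$ if $\Sigma$ is empty. We always assume:

**(H)** $V\in W^{1,1}(\Omega)^N$, with $V\cdot n\ge0$ a.e. on $\partial\Omega$ and $V\cdot n=0$ a.e. on $\Sigma$. Moreover $0\le u_0\le1$, and $0\le f\in L^q(Q)$ for some $q>1$.

This covers the setting of [IU] whenever the interface between exit and wall has zero surface measure. For the rate only, we also assume:

**(R)** $V$ and $\operatorname{div}V$ are Lipschitz, $f\in L^\infty(0,T;W^{1,\infty}(\Omega))$, $u_0\in BV(\Omega)$, and $\mathcal H^{N-1}(\partial\Omega\cap\{0<d_\Sigma<r\})\le Cr$ for $r>0$.

The last condition holds, for instance, in a polygonal room with finitely many doors.

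Write $F=f-\operatorname{div}V$. Let $\mathcal T$ be the set of functions in $C^\infty(\overline\Omega)$ that vanish near $\Gamma$, and let

$$K=\{\xi\in W^{1,\infty}(\Omega):\ |\nabla\xi|\le1,\ \xi=0\text{ on }\Gamma\}.$$

A pair $(u,v)$ of measurable functions on $Q$ is *admissible* if $0\le u\le1$, $v\ge0$, $(1-u)v=0$, and, for a.e. $t$, $v(t)$ is continuous on $\overline\Omega$ and vanishes on $\Gamma$.

A *flux* is a weakly measurable family $\Phi_t$ of vector measures on $\overline\Omega$ with $\int_0^T|\Phi_t|(\overline\Omega)\,dt<\infty$. The associated balance law is

$$\frac d{dt}\int_\Omega u\xi=\int_\Omega(uV\cdot\nabla\xi+f\xi)-\int\nabla\xi\cdot d\Phi_t\quad(\xi\in\mathcal T),\qquad u(0)=u_0.\tag{1}$$

When (1) holds, we use the representative of $u$ that is weak-$*$ continuous on $[0,T]$.

**Definition.** For $p\ge p_0:=\max(2N,q')$, a *$p$-solution* is an admissible pair with $v\in L^p(0,T;W^{1,p}(\Omega))$ that satisfies (1) with $\Phi=|\nabla v|^{p-2}\nabla v$.

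A *solution of $(P_\infty)$* is an admissible pair with $v(t)\in K$ for a.e. $t$ such that

$$\iint_Qu\xi\psi'+\psi(0)\int_\Omega u_0\xi\le\iint_Q\big(uV\cdot\nabla(v-\xi)+f(v-\xi)\big)\psi\tag{2}$$

for all $\xi\in K$ and $0\le\psi\in C_c^\infty([0,T))$.

The weak solutions of [IU] are $p$-solutions. Inequality (2) is that of [IU, Definition 2.2], except that only $\xi\ge0$ is allowed there. Both signs are needed for uniqueness. Indeed, if $V=0$ and $f=u_0=0$, then $(u,v)=(0,0)$ and $(u,v)=(t/T,0)$ both satisfy (2) for all $\xi\ge0$.

### New results

**Theorem 1.** *Assume (H).*

**(a)** *Problem $(P_\infty)$ has a solution. Its density $u$ is unique and belongs to $C([0,T];L^1(\Omega))$.*

**(b)** *If $\hat u$ is the density for the data $(\hat u_0,\hat f)$ and the same drift, then for every $t$*

$$\int_\Omega(u(t)-\hat u(t))^+\le\int_\Omega(u_0-\hat u_0)^++\int_0^t\!\!\int_\Omega(f-\hat f)^+.$$

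**(c)** *A $p$-solution exists for every $p\ge p_0$. For any choice of $p$-solutions $(u_p,v_p)$,*

$$\lim_{p\to\infty}\ \sup_{0\le t\le T}\|u_p(t)-u(t)\|_{L^1(\Omega)}=0.$$

**(d)** *If (R) also holds, then*

$$\sup_{0\le t\le T}\|u_p(t)-u(t)\|_{L^1(\Omega)}\le C\,\frac{\log p}{\sqrt p}.$$

The pressure need not be unique: if $u\equiv1$, $V=0$ and $f=0$, any nonnegative $v\in K$ will do. We do not claim that the rate in (d) is optimal.

For the second result we define the tangential gradient, following [BBS, BCJ]. Given a finite measure $m\ge0$ on $\overline\Omega$, let $X_m$ be the space of $\sigma\in L^2(m)^N$ such that $\operatorname{div}(\sigma m)$ is a finite measure on $\mathbb R^N$. For Lipschitz $v$, the tangential gradient $\nabla_mv$ is the unique element of the $L^2(m)$-closure of $X_m$ such that

$$\int\nabla_mv\cdot\sigma\,dm=-\int v\;d\operatorname{div}(\sigma m)\qquad(\sigma\in X_m).$$

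It exists by smoothing $v$ and applying the Riesz theorem.

**Theorem 2.** *Assume (H). An admissible pair with $v(t)\in K$ for a.e. $t$ solves $(P_\infty)$ if and only if (1) holds with a flux of the form*

$$\Phi_t=(\nabla_{m_t}v(t))\,m_t,\qquad m_t\ge0,\qquad|\nabla_{m_t}v(t)|=1\quad m_t\text{-a.e.}$$

*In that case, for a.e. $t$, the measure $m_t$ is concentrated on $\{v(t)>0\}$ and has mass $\int_\Omega F(t)v(t)$.*

### Method

We use the doubling functional of Kruzhkov and Kuznetsov [Kr, Ku], the commutator lemma of DiPerna and Lions [DL], and the link between the $p$-Laplacian and optimal transport developed by Evans and Gangbo [EG].

At each time, the excess mass produced in $\{v>0\}$ is carried to its destination by an optimal or almost optimal transport plan. The new ingredient is Proposition 8, which compares two such plans. It needs no regularity of the fluxes or of the free boundaries.

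We do not use the $L^1$ theory of [IU]. The Kato inequality in Proposition 3.2 of its arXiv version, applied to two equal solutions, would give $-\Delta_pv\le0$, which fails when $u\equiv1$, $V=0$ and $f=1$. We therefore include an independent existence proof.

## 2. Preliminaries

Constants $C,c>0$ may depend on the domain and the data. They do not depend on small parameters, on the particular solution, or on $p$ (except in Proposition 4(i), where $p$ is fixed).

Fix a smooth radial probability density $\rho$ that is positive exactly on the open unit ball, and put $\rho_\eta=\eta^{-N}\rho(\cdot/\eta)$. Functions are extended by zero outside $\overline\Omega$ unless stated otherwise. Set

$$\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\},\qquad\vartheta(s)=\min(1,(2-s)^+).$$

Then $|\Omega_\delta|\le C\delta$. Let $d(x,y)$ be the length of a shortest path from $x$ to $y$ in $\overline\Omega$, so that $|x-y|\le d(x,y)\le C|x-y|$.

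Cover $\partial\Omega$ by finitely many charts in which $\Omega=\{x_N>g_j(x')\}$, with upward directions $\mathbf e_j$. Let $\psi_j\ge0$ be smooth functions supported in the charts, with $\sum\psi_j\le1$ and with equality near $\partial\Omega$.

**Smoothing.** Put $\mathbf a=\sum\psi_j\mathbf e_j$. The cone property gives $\overline B(x+r\mathbf a(x),cr)\subset\Omega$ for all $x\in\overline\Omega$ and small $r$. (Near the boundary, perform the displacements $r\psi_j(x)\mathbf e_j$ one at a time, the largest last.) Define $J_r\xi(x)=(\rho_{cr}*\xi)(x+r\mathbf a(x))$. For $2N\le p\le\infty$, the inequalities of Hölder and Morrey give, on $\overline\Omega$,

$$|\nabla J_r\xi|\le(1+Cr)(Cr^{-N})^{1/p}\|\nabla\xi\|_p,\qquad|J_r\xi-\xi|\le Cr^{1/2}\|\nabla\xi\|_p.\tag{3}$$

In particular, $|\nabla\xi|\le1$ if and only if $\xi$ is $1$-Lipschitz for $d$. Applying $(1+Cr)^{-1}J_r$ to $\operatorname{sgn}(\xi)(|\xi|-\kappa)^+$, with $r\ll\kappa$, gives:

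**(A)** Every $\xi\in K$ is a uniform limit of functions $\xi_k\in K\cap\mathcal T$ supported in $\{\xi\ne0\}$.

Let $W^{1,p}_\Gamma$ denote the functions in $W^{1,p}(\Omega)$ that vanish on $\Gamma$. Truncation and smoothing give the analogue of (A) in this space, with convergence in norm. Also $\|\xi\|_\infty\le C\|\nabla\xi\|_p$ on $W^{1,p}_\Gamma$, uniformly in $p\ge2N$.

**Boundary cutoffs.** Put $\zeta_\delta=1-\sum_j\psi_j\,\vartheta\big((x_N-g_j(x'))/\delta\big)$. This function vanishes on $\Omega_{c\delta}$ and equals $1$ on $\Omega\setminus\Omega_{2\delta}$. Up to a bounded term supported in $\Omega_{2\delta}$, its gradient is

$$-\delta^{-1}\sum_j\psi_j\,1_{\{\delta<x_N-g_j<2\delta\}}\sqrt{1+|\nabla g_j|^2}\;n(x',g_j(x')).$$

In $V\cdot\nabla\zeta_\delta$, replace $V(x)$ by its trace at $(x',g_j(x'))$ and drop the bounded term. The $L^1$ error is at most $b(\delta):=C\int_{\Omega_{2\delta}}(|V|+|DV|)$, which tends to $0$. Hence, for measurable $A\subset\Omega$,

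$$\int_\Omega(V\cdot\nabla\zeta_\delta)^+\le b(\delta),\qquad\int_A|V\cdot\nabla\zeta_\delta|\le b(\delta)+C\int_{\partial\Omega\cap\{\operatorname{dist}(\cdot,A)\le2\delta\}}V\cdot n.\tag{4}$$

**Duality.** Let $\mathsf c\ge0$ be continuous on $\overline\Omega\times\overline\Omega$, vanish on the diagonal and satisfy the triangle inequality. It need not be symmetric. For nonnegative measures $\alpha,\beta$ of equal finite mass,

$$\min_\gamma\int\mathsf c\,d\gamma=\sup\Big\{\int\xi\,d(\alpha-\beta):\ \xi(x)-\xi(y)\le\mathsf c(x,y)\Big\},\tag{5}$$

where $\gamma$ ranges over plans with marginals $\alpha,\beta$. This is Kantorovich duality [Vi, Theorem 5.10], after replacing a dual pair $(\xi_1,\xi_2)$ by the single function $\inf_y(\mathsf c(\cdot,y)+\xi_2(y))$.

## 3. Existence

For an admissible pair, write

$$w=1-u,\qquad P_t=\{x\in\overline\Omega:v(t,x)>0\},\qquad Z_t=\overline\Omega\setminus P_t.$$

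Since $V\cdot n=0$ off $\Gamma$, equation (1) is equivalent to

$$\frac d{dt}\int w\xi=\int wV\cdot\nabla\xi-\int F\xi+\int\nabla\xi\cdot d\Phi_t.\tag{6}$$

Since also $u\nabla v=\nabla v$, inequality (2) is equivalent to

$$\Lambda(\psi\xi)\le\iint_QFv\psi,\qquad\text{where}\quad\Lambda(\varphi)=\iint_Q(u\,\partial_t\varphi+uV\cdot\nabla\varphi+f\varphi)+\int_\Omega u_0\varphi(0).\tag{7}$$

**Lemma 3.** *If an admissible pair satisfies (1), then for a.e. $t$*

$$\int\nabla\xi\cdot d\Phi_t=\int F(t)\xi\qquad\text{for all }\xi\in C^\infty(\overline\Omega)\text{ supported in }P_t.\tag{8}$$

*Proof.* Fix $\xi\in\mathcal T$. The function $t\mapsto\int w\xi$ is absolutely continuous, so its derivative vanishes a.e. on its zero set. If $\operatorname{supp}\xi\subset P_t$, then $\int w\xi=\int wV\cdot\nabla\xi=0$. So (6) gives (8) for a.e. such $t$.

Apply this to a countable $C^1$-dense subset of $C_c^\infty(U)$, for each finite union $U$ of rational balls whose closure misses $\Gamma$. The exceptional set of times is then independent of $\xi$. ∎

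If $\Phi_t\in L^{p'}$ and $v(t)\in W^{1,p}$, then (8) and approximation give $\int\Phi_t\cdot\nabla v=\int Fv$. So every $p$-solution satisfies, for a.e. $t$,

$$\int_\Omega|\nabla v|^p=\int_\Omega Fv,\qquad\|\nabla v(t)\|_p^{p-1}\le C\|F(t)\|_1.\tag{9}$$

**Proposition 4.**

*(i) For $p\ge p_0$ and two sets of data $(u_0,f)$, $(\hat u_0,\hat f)$, there are $p$-solutions that satisfy the inequality in Theorem 1(b).*

*(ii) Every sequence of $p$-solutions with $p\to\infty$ has a subsequence along which $u_p(t)\rightharpoonup u(t)$ weak-$*$ for every $t$, and $v_p\rightharpoonup v$ in $L^s(0,T;W^{1,s})$ for every finite $s$. The limit solves $(P_\infty)$.*

*Proof.* (i) Let $\tau=T/k$ and $H(s)=\min(1,s^+/\tau)$. Let $f^j$ be the average of $f$ over $((j-1)\tau,j\tau]$. Starting from $u^0=u_0$, find $v^j\in W^{1,p}_\Gamma$ such that, with $u^j=H(v^j)$,

$$\int\frac{u^j-u^{j-1}}\tau\,\xi+\int\big(|\nabla v^j|^{p-2}\nabla v^j-u^jV\big)\cdot\nabla\xi=\int f^j\xi\qquad(\xi\in W^{1,p}_\Gamma).$$

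Here $V\in L^{p'}$ by Sobolev embedding. The operator is the $p$-Laplacian plus a completely continuous map with bounded range. It is bounded, pseudomonotone and coercive, hence surjective [L, Chapter 2]. Testing with $(v^j)^-$ shows that $v^j\ge0$.

Test the difference of two such equations with $\min(1,(v^j-\hat v^j)^+/\kappa)$. The diffusion term is nonnegative. The drift term is bounded by

$$\tau^{-1}\int_{\{0<v^j-\hat v^j<\kappa\}}|V|\,|\nabla(v^j-\hat v^j)|,$$

which tends to $0$ with $\kappa$. Therefore

$$\int(u^j-\hat u^j)^+\le\int(u^{j-1}-\hat u^{j-1})^++\tau\int(f^j-\hat f^j)^+.\tag{10}$$

Next test with $v^j$. We have $(u^j-u^{j-1})v^j\ge\frac\tau2\big((u^j)^2-(u^{j-1})^2\big)$. Also $u^j\nabla v^j=\nabla\int_0^{v^j}H$, and $\big|\int_0^{v^j}H-v^j\big|\le\tau$. So the piecewise constant interpolants satisfy

$$\iint_Q|\nabla v_\tau|^p\le\iint_QFv_\tau+C\tau.\tag{11}$$

Along a subsequence, $v_\tau\rightharpoonup v$ in $L^p(0,T;W^{1,p}_\Gamma)$ and $|\nabla v_\tau|^{p-2}\nabla v_\tau\rightharpoonup\Phi$ in $L^{p'}(Q)$. By the equation and the Arzelà–Ascoli theorem, we may assume that $u_\tau(t)\rightharpoonup u(t)$ weak-$*$ for every $t$. Then (1) holds.

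The embedding $L^\infty\subset(W^{1,p}_\Gamma)^*$ is compact, so $u_\tau\to u$ strongly in $L^{p'}(0,T;(W^{1,p}_\Gamma)^*)$. Since $0\le(1-u_\tau)v_\tau\le\tau$, we get $(1-u)v=0$.

By Lemma 3 and (11), $\limsup\iint|\nabla v_\tau|^p\le\iint Fv=\iint\Phi\cdot\nabla v$. Minty's argument gives $\Phi=|\nabla v|^{p-2}\nabla v$. The comparison inequality follows from (10) by weak lower semicontinuity.

(ii) By (9), $\iint|\nabla v_p|^p\le C$ and $\|\Phi_p(t)\|_1\le C\|F(t)\|_1$. This gives the stated convergences and $|\nabla v|\le1$. The compactness argument of (i), with exponent $p_0$, gives $(1-u)v=0$. For $\xi\in K$ and $\psi\ge0$, the inequality $s^{p-1}\le s^p+1/p$ and (9) give

$$\iint\psi\,\Phi_p\cdot\nabla\xi\le\iint\psi\,(Fv_p+1/p).$$

Passing to the limit in (1) yields (7). ∎

## 4. The structure at a fixed time

In this section $v_k$ denotes the approximations of $v(t)$ given by (A), or by its $W^{1,p}$ analogue.

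**Lemma 5.** *A solution of $(P_\infty)$ satisfies (1) with a flux $\Phi_t=\sigma_tm_t$, where $m_t=|\Phi_t|$, such that for a.e. $t$*

$$m_t(\overline\Omega)=m_t(P_t)=\int Fv,\qquad\nabla v_k\to\sigma_t\ \text{ in }L^2(m_t).$$

*For this flux, and also for the flux of any $p$-solution, there is for a.e. $t$ a measure $\nu_t\ge0$ on $Z_t$, of mass at most $\|F(t)\|_1$, such that*

$$\int\nabla\xi\cdot d\Phi_t=\int_{P_t}F\xi-\int\xi\,d\nu_t\qquad(\xi\in C^\infty(\overline\Omega)).\tag{12}$$

*Proof.* Put $E(t)=\int Fv$. Taking $\xi=0$ in (7) shows that $E\ge0$. For $\xi\in\mathcal T$, apply (7) to multiples of $\pm\xi$. This gives $\Lambda(\psi\xi)=\int\psi\,\ell_\xi\,dt$, where $\ell_\xi$ is linear in $\xi$ and $|\ell_\xi|\le E\|\nabla\xi\|_\infty$ a.e. Applying this bound to rational linear combinations, we obtain

$$|\Lambda(\varphi)|\le\int_0^TE(t)\|\nabla\varphi(t)\|_\infty\,dt$$

for every finite sum $\varphi$ of products $\psi\xi$.

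Apply the Hahn–Banach theorem in $C([0,T]\times\overline\Omega)^N$ with the seminorm $\int_0^TE(t)\|\cdot\|_\infty\,dt$. We get a vector measure $\Phi$ with $\Lambda(\varphi)=\int\nabla\varphi\cdot d\Phi$ and $|\Phi|(I\times\overline\Omega)\le\int_IE$ for every interval $I$. Disintegration in time gives (1), with $m_t(\overline\Omega)\le E(t)$. By (8),

$$E(t)=\lim_k\int\nabla v_k\cdot\sigma_t\,dm_t\le m_t(P_t)\le m_t(\overline\Omega)\le E(t).$$

Equality holds throughout. Since $|\nabla v_k|\le1=|\sigma_t|$, it follows that $\nabla v_k\to\sigma_t$ in $L^2(m_t)$.

Now consider either kind of solution. For $\xi\ge0$, use $\xi\tanh(v_k/\kappa)$ in (8). The term containing $\nabla v_k$ has a nonnegative limit as $k\to\infty$, so

$$\int\tanh(v/\kappa)\,\nabla\xi\cdot d\Phi_t\le\int F\xi\tanh(v/\kappa).$$

Let $\kappa\to0$. Since $\Phi_t$ is concentrated on $P_t$, the functional $\xi\mapsto\int_{P_t}F\xi-\int\nabla\xi\cdot d\Phi_t$ is nonnegative. It is therefore a measure $\nu_t$. It vanishes on $P_t$ by (8), and taking $\xi=1$ bounds its mass. ∎

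**Proof of Theorem 2.** For a solution, (12) shows that $\sigma_t\in X_{m_t}$. For any finite measure $m$, the definition of the tangential gradient gives

$$\int\nabla v_k\cdot\sigma\,dm\to\int\nabla_mv\cdot\sigma\,dm$$

for $\sigma\in X_m$, and hence for $\sigma$ in its closure. Thus $\nabla_{m_t}v=\sigma_t$, which proves one implication.

Conversely, suppose (1) holds with a flux of the stated form. By (8),

$$\int Fv=\lim_k\int\nabla v_k\cdot\nabla_{m_t}v\,dm_t=m_t(\overline\Omega).$$

The limit is also at most $m_t(P_t)$, so $m_t$ is concentrated on $P_t$. Moreover $\int\nabla\xi\cdot d\Phi_t\le\int Fv$ for $\xi\in K\cap\mathcal T$. This gives (7) for such $\xi$, and then for all $\xi\in K$ by (A). ∎

By (6), (12) and (A), both kinds of solution satisfy

$$\frac d{dt}\int w\xi=\int wV\cdot\nabla\xi-\int_{Z_t}F\xi-\int\xi\,d\nu_t\tag{13}$$

for every Lipschitz $\xi$ that vanishes on $\Gamma$. We next show that $\nu_t$ has little mass near the wall.

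**Lemma 6.** *For a.e. $t$, $\nu_t(\partial\Omega\setminus\Gamma)=0$. Moreover*

$$\int_0^T\nu_t(\Omega\cap\{d_\Sigma<\delta\})\,dt\le\mathfrak n(\delta),$$

*where $\mathfrak n$ is bounded, nondecreasing, depends only on the data, and satisfies $\mathfrak n(0+)=0$. Under (R), $\mathfrak n(\delta)\le C\delta$.*

*Proof.* For $\xi\ge0$, equation (13) gives

$$\int_0^T\!\!\int\xi\,d\nu_t\,dt\le\int_\Omega\xi+\iint_Q|F|\xi+T\int_\Omega(V\cdot\nabla\xi)^+.$$

Take $\xi=\varphi(1-\zeta_\delta)$ with $0\le\varphi\in\mathcal T$. By (4), the right side tends to $0$ with $\delta$. This proves the first claim.

Next take $\xi=\vartheta(d_\Sigma/r)(1-\zeta_\delta)\zeta_{\delta'}$ with $r\ge3\delta$, and let $\delta'\to0$. By (4), $\int_0^T\nu_t(\Omega\cap\{d_\Sigma<c\delta\})\,dt$ is at most a constant times

$$\delta+b(\delta)+\int_0^T\!\!\int_{\Omega_{2\delta}}|F|+\int_{\partial\Omega\cap\{0<d_\Sigma<3r\}}V\cdot n+\frac1r\int_{\{\zeta_\delta<1,\ r<d_\Sigma<2r\}}|V|.$$

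This tends to $0$ if first $\delta\to0$ and then $r\to0$.

Under (R), take $r=3\delta$. The last domain of integration projects, in the charts, into $\partial\Omega\cap\{0<d_\Sigma<3r\}$. Its volume is therefore $O(\delta^2)$, and every term is $O(\delta)$. ∎

**Definition.** Let $F\in L^1(\Omega)$ and $\varepsilon\ge0$. Let $v\ge0$ be continuous on $\overline\Omega$ and vanish on $\Gamma$, and put $P=\{v>0\}$ and $Z=\overline\Omega\setminus P$. Let $\nu\ge0$ be a measure concentrated on $Z\cap(\Omega\cup\Gamma)$. Call a pair of points $(x,y)$ *good* if

$$v(x)-v(y)\ge(1-\varepsilon)d(x,y)-\varepsilon^2.$$

We call $(v,\nu)$ an *$\varepsilon$-slice for $F$* if:

- **(S1)** $|v(x)-v(y)|\le d(x,y)+\varepsilon^2$ for all $x,y\in\overline\Omega$;
- **(S2)** some plan $\gamma$ with marginals $F^+1_P\,dx$ and $F^-1_P\,dx+\nu$ gives mass at most $\varepsilon$ to the pairs that are not good.

**Lemma 7.** *For a solution of $(P_\infty)$, $(v(t),\nu_t)$ is a $0$-slice for $F(t)$, for a.e. $t$.*

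*There is a constant $C_0$ such that the following holds for large $p$, with $\varepsilon_0=C_0(\log p)/p$. For any $p$-solution and a.e. $t$ with $\|F(t)\|_1\le p$, the pair $(v(t)/(1+\varepsilon_0),\nu_t)$ is a $2\varepsilon_0$-slice for $F(t)$.*

*Proof.* The two marginals have equal mass by (12).

For a solution of $(P_\infty)$, (S1) is clear. By (5), (12) and smoothing, an optimal plan for the cost $d$ satisfies

$$\int d(x,y)\,d\gamma\le m_t(\overline\Omega)=\int Fv=\int(v(x)-v(y))\,d\gamma.$$

Hence $\gamma$-a.e. pair is good.

For a $p$-solution, (9) gives $\|\nabla v\|_p\le(Cp)^{1/(p-1)}$. Using (3) with $r=p^{-6}$, we find $C_0\ge4$ such that

$$|v(x)-v(y)|\le(1+\varepsilon_0)d(x,y)+Cp^{-3}.$$

So $\tilde v=v/(1+\varepsilon_0)$ satisfies (S1) with $\varepsilon=2\varepsilon_0$.

Apply (5) to the cost

$$\mathsf c(x,y)=\big((1-\varepsilon)d(x,y)-\tilde v(x)+\tilde v(y)\big)^+.$$

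A competitor $\xi$ satisfies $|\xi(x)-\xi(y)|\le d(x,y)+|\tilde v(x)-\tilde v(y)|$. Hence $\xi\in W^{1,p}(\Omega)$, and (12) holds for $\xi$ by density. Since $p>N$, both $\xi$ and $v$ are differentiable a.e. Where $\nabla v\ne0$, take $y=x-s\nabla v/|\nabla v|$ in the constraint and let $s\downarrow0$. This gives

$$\nabla\xi\cdot\frac{\nabla v}{|\nabla v|}\le(1-\varepsilon-|\nabla\tilde v|)^+\le1_{\{|\nabla v|<1-\varepsilon_0\}}.$$

An optimal plan therefore satisfies, for large $p$,

$$\int\mathsf c\,d\gamma\le|\Omega|(1-\varepsilon_0)^{p-1}\le Cp^{-4}\le\varepsilon^3.$$

Chebyshev's inequality gives (S2). ∎

## 5. Comparison of two slices

For two slices $(v_1,\nu_1)$ and $(v_2,\nu_2)$, set $\phi_i=1-\rho_\eta*1_{P_i}$ and

$$\mathcal R_\eta=\sum_{(i,j)=(1,2),(2,1)}\Big(\int_\Omega(2\phi_j-1)\,d\nu_i-\int_{P_i}F\phi_j\Big).$$

This quantity will control the growth of the doubling functional.

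**Proposition 8.** *Let $0\le\varepsilon\le\eta$ and $0<\eta\le1/10$. Let $(v_1,\nu_1)$ and $(v_2,\nu_2)$ be $\varepsilon$-slices for $F$. Let $G$ be any Lipschitz function on $\Omega$, and put $L=L(G)=1+\|G\|_\infty+\operatorname{Lip}G$. Then $\mathcal R_\eta\le C\mathcal E$, where $C$ depends only on $\Omega$ and $\rho$, and*

$$\mathcal E=\|F-G\|_1+L\Big(\eta\log\frac1\eta+\frac\varepsilon\eta\Big)+\sum_{i=1}^2\int_\Omega\min\Big(1,\frac\eta{d_\Sigma}\Big)d\nu_i.$$

*Proof.* Steps 1 and 2 separate long transports from short ones. Steps 3 and 4 treat the long transports, and Step 5 treats the short ones.

**Step 1. Replacing $F$ by $G$.** Take the plans in (S2) and restrict them to good pairs. Multiply them by $\min(1,G^+/F^+)(x)$ and, when $y\in P_i$, by $\min(1,G^-/F^-)(y)$. This removes mass at most $\varepsilon+\|F-G\|_1$ from each plan.

The resulting plans $\gamma_i$ have marginals $\alpha_i\,dx$ and $\beta_i\,dx+\nu_i'$, where

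$$\alpha_i\le G^+1_{P_i},\qquad\beta_i\le G^-1_{P_i},\qquad\nu_i'\le\nu_i.\tag{14}$$

In each inequality, the difference of the two sides has mass at most $C\mathcal E$.

**Step 2. A local length scale.** For $x\in\Omega$, put

$$r(x)=\min\big(|G(x)|/L,\ \operatorname{dist}(x,\partial\Omega)\big),\qquad\lambda(x)=\min(1,\eta/r(x)).$$

The function $r$ is $1$-Lipschitz and at most $1$. The ball $B(x,r(x))$ lies in $\Omega$, and $G$ has a constant strict sign on it. Since $|\Omega_\delta|\le C\delta$,

$$\int_\Omega|G|\lambda\le CL\eta\log(1/\eta)\le C\mathcal E.\tag{15}$$

Let $\chi=\vartheta\big(40(v_1+v_2+\eta)/r\big)$ on $\Omega\cap\{G>0\}$, and $\chi=0$ elsewhere. Put $G'=\chi G\ge0$ and $G''=G-G'$. Thus

$$\chi>0\ \Rightarrow\ v_1+v_2+\eta<\frac r{20},\qquad\qquad G>0,\ \chi<1\ \Rightarrow\ v_1+v_2+\eta>\frac r{40}.\tag{16}$$

For $|h|\le\eta$ we have $|\chi(x+h)-\chi(x)|\le C\lambda(x)$. This is trivial if $r(x)<4\eta$, and otherwise it follows from (S1). Also $\|G(\cdot+h)-G\|_{L^1(\mathbb R^N)}\le CL\eta$. By (15),

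$$\|G'(\cdot+h)-G'\|_{L^1(\mathbb R^N)}+\|G''(\cdot+h)-G''\|_{L^1(\mathbb R^N)}\le C\mathcal E\qquad(|h|\le\eta).\tag{17}$$

If $\chi(x)>0$ and $(x,y)$ is good for $v_i$, then $d(x,y)\le2(v_i(x)+\eta)<r(x)/10$. Hence $G(y)>0$, and (14) gives

$$y\in Z_i\cap\Omega,\qquad d(x,y)=|x-y|<r(x)/10\qquad\text{for }\gamma_i\text{-a.e. }(x,y)\text{ with }\chi(x)>0.\tag{18}$$

**Step 3. Long transports.** Define

$$S(a)=1-2\int_{\{h_1>a\}}\rho(h)\,dh,\qquad\theta=S\Big(\frac{v_1-v_2}\eta\Big).$$

The function $S$ is odd, nondecreasing and Lipschitz, and it equals $1$ on $[1,\infty)$. Note that $\theta=0$ on $\Gamma$. Let $g=2\phi_2-1$ on $Z_1\cap\Omega$, and $g=\theta$ on the rest of $\overline\Omega$.

We claim that if $(x,y)$ is good for $v_1$, with $G(x)>0$ and $\chi(x)<1$, then

$$g(y)\le\theta(x)+C\Big(\frac\varepsilon\eta+\lambda(x)+1_{Z_1\cap\Omega}(y)\min\Big(1,\frac\eta{d_\Sigma(y)}\Big)\Big).\tag{19}$$

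Goodness and (S1) give $(v_1-v_2)(y)\le(v_1-v_2)(x)+C\varepsilon$. This proves (19) when $y\notin Z_1\cap\Omega$.

Let $y\in Z_1\cap\Omega$ and $\ell=d(x,y)$. We may assume that $r(x)\ge320\eta$ and $d_\Sigma(y)\ge8\eta$, since otherwise (19) is trivial. We use the following observation.

**(B)** If $z\in\overline\Omega$, $a\le v_2(z)-\varepsilon^2$ and $B(z,a)\cap\Sigma=\emptyset$, then $B(z,a)\subset P_2\cap\Omega$.

Indeed, suppose that the ball meets $\partial\Omega$. A boundary point nearest to $z$ then lies in $\Gamma$, and it is joined to $z$ by a segment in $\overline\Omega$ of length less than $a$. This contradicts (S1). So the ball lies in $\Omega$, and (S1) gives $v_2>0$ on it.

If $v_2(x)\ge\ell+2\eta$, then (B) gives $B(y,\eta)\subset P_2$. So $g(y)=-1$ and (19) holds.

Otherwise (16) gives $r(x)/40<2\ell+4\eta$, so $\ell\ge r(x)/160$. Put $\varrho=\min(\ell,d_\Sigma(y)/4)\ge2\eta$. Let $z$ be the point at path distance $\varrho$ from $y$ on a shortest path to $x$. Since $\ell\le v_1(x)+C\varepsilon$,

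$$v_2(z)-\varepsilon^2\ge v_2(x)-(\ell-\varrho)-2\varepsilon^2\ge\varrho-\kappa,\qquad\text{where }\kappa=\max(v_1(x)-v_2(x),-\eta)+C\varepsilon.$$

The ball $B(z,\varrho-\kappa)$, which may be empty, lies in $B(y,3\varrho)$ and so misses $\Sigma$. By (B) it lies in $P_2$.

Write $z=y+\varrho'e$ with $|e|=1$ and $0\le\varrho'\le\varrho$. For $|h|<\eta$, using $\varrho\ge2\eta$,

$$|h-\varrho'e|\le|h-\varrho e|\le\varrho-h\cdot e+\frac{\eta^2}{2\varrho}.$$

Thus $y+h\in P_2$ whenever $|h|<\eta$ and $h\cdot e>\kappa+\eta^2/(2\varrho)$. Consequently

$$2\phi_2(y)-1\le S\Big(\frac\kappa\eta+\frac\eta{2\varrho}\Big)\le\theta(x)+C\Big(\frac\varepsilon\eta+\frac\eta\varrho\Big).$$

Since $\eta/\varrho\le160\eta/r(x)+4\eta/d_\Sigma(y)$, this proves (19).

Integrate (19) against $(1-\chi(x))\,d\gamma_1$. Using (14), (15), (18) and the identity $(1-\chi)G^+-G^-=G''$, we get

$$\int_\Omega(2\phi_2-1)\,d\nu_1\le\int_{P_1}G''\theta+\int\chi(x)(2\phi_2(y)-1)\,d\gamma_1+C\mathcal E.$$

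Exchanging the two slices replaces $\theta$ by $-\theta$. Hence $\mathcal R_\eta\le\mathcal R'+\mathcal R''+C\mathcal E$, where

$$\mathcal R'=\sum_{(i,j)}\Big(\int\chi(x)(2\phi_j(y)-1)\,d\gamma_i-\int_{P_i}G'\phi_j\Big),$$

$$\mathcal R''=\int_\Omega G''\Theta,\qquad\Theta=1_{P_1}(\theta-\phi_2)-1_{P_2}(\theta+\phi_1).$$

**Step 4. The bound $\mathcal R''\le C\mathcal E$.** Let $M=\max(v_1,v_2)$ and $U=\{0<M\le10\eta\}$. We first show that

$$\int_U|G''|\le C\mathcal E.\tag{20}$$

On $U\cap\{G''>0\}$, (16) gives $r\le C\eta$, so (15) applies. It remains to treat the sets $U_i=\{G<0,\ 0<v_i\le10\eta\}$. By Step 1, the part of $U_i$ where $\beta_i=0$ contributes at most $C\mathcal E$.

For a.e. other $y\in U_i$, there is a good pair $(x,y)$ with $G(x)>0$. Then $|x-y|\ge r:=r(y)$. A shortest path from $y$ to $x$ is straight in $B(y,r)$, so it contains a point $z=y+\frac r2e$ with $|e|=1$. Goodness and (S1) give $v_i(z)\ge r/2-C\varepsilon$.

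Put $c_1=1/(2\sqrt N)$. Choose one of the $2N$ signed coordinate vectors $e'$ such that $e\cdot e'\ge2c_1$. For $0\le s\le c_1r$,

$$|y+se'-z|\le\frac r2-2c_1s+\frac{s^2}r\le\frac r2-c_1s.$$

By (S1), $v_i(y+se')\ge c_1s-C\varepsilon$. Hence, for a suitable constant $C_1$,

$$v_i(y+se')>10\eta\qquad\text{for }C_1\eta\le s\le c_1r(y).\tag{21}$$

Fix $e'$, and let $D$ be the Borel set of $y\in U_i$ that satisfy (21). For $z\in\Omega$ with $G(z)\neq0$, let $I_z=\{z+se':|s|\le c_1r(z)/4\}$. On $I_z$ we have $r\ge r(z)/2$. By (21), any two points of $D\cap I_z$ are within $C_1\eta$ of each other. Therefore

$$\mathcal H^1(D\cap I_z)\le Cr(z)\lambda(z).$$

Multiply by $|G(z)|/r(z)$ and integrate in $z$. If $y\in D$ and $z=y-se'$ with $|s|\le c_1r(y)/8$, then $y\in I_z$ and $|G(z)|/r(z)\ge|G(y)|/(4r(y))$. So Fubini's theorem gives $\int_D|G|\le C\int|G|\lambda$. Summing over $e'$ and $i$ proves (20).

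Now put $A=\{M>5\eta\}$ and $\Pi=1_{P_1}+1_{P_2}$. At points of $\Omega\setminus(U\cup\Omega_\eta)$ we have

$$\Theta=1_A\,(\rho_\eta*\Pi-\Pi),\qquad1_A(\cdot+h)=1_A\quad(|h|<\eta).$$

The second identity follows from (S1). In the first, both sides vanish if $M=0$. If $v_1>10\eta$, then $\phi_1=0$ and both sides equal $1_{Z_2}-\phi_2$. The case $v_2>10\eta$ is symmetric.

Moving the convolution onto $G''1_A$, and using (17), (20) and $|\Omega_\eta|\le C\eta$, we obtain

$$\mathcal R''\le2\sup_{|h|<\eta}\big\|(G''1_A)(\cdot+h)-G''1_A\big\|_{L^1(\mathbb R^N)}+C\mathcal E\le C\mathcal E.$$

**Step 5. Short transports: $\mathcal R'\le C\mathcal E$.** Disintegrate $\gamma_i=\alpha_i(x)\,dx\,\gamma_{i,x}(dy)$. Define a random displacement $X_i(x)$ as follows. If $\chi(x)>0$ and $v_i(x)>\varepsilon$, then with probability $\alpha_i(x)/G(x)$ draw $y$ from $\gamma_{i,x}$ and put $X_i(x)=y-x$. In all other cases put $X_i(x)=0$.

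Whenever $X_i(x)\ne0$, (18), (S1) and goodness give

$$v_i(x)>\varepsilon,\qquad|X_i(x)|\ge(1-\varepsilon)v_i(x),\qquad v_i(x)\ge(1-2\varepsilon)|X_i(x)|.\tag{22}$$

Good pairs with $v_i(x)\le\varepsilon$ have $|x-y|\le2\varepsilon$, and $\operatorname{Lip}\phi_j\le C/\eta$. Together with Step 1, this gives

$$\mathcal R'\le\sum_{(i,j)}\int_{P_i}G'(x)\,\mathbb E\big[2\phi_j(x+X_i(x))-1-\phi_j(x)\big]\,dx+C\mathcal E.$$

For $x,y\in\mathbb R^N$, take $X_1=X_1(x)$ and $X_2=X_2(y)$ independent. Set

$$\pi_1=1_{P_1}(x),\qquad\pi_2=1_{P_2}(y),\qquad a_1=\pi_1\,1_{\{y+X_1\notin P_2\}},\qquad a_2=\pi_2\,1_{\{x+X_2\notin P_1\}}.$$

Write out the convolutions that define $\phi_1$ and $\phi_2$, naming the base point $y$ in the term $(i,j)=(2,1)$. By (17), we may replace $G'(y)$ by $G'(x)$ at a cost $C\mathcal E$. The resulting integrand against $\rho_\eta(x-y)G'(x)$ is the expectation of

$$2a_1+2a_2-\pi_1(2-\pi_2)-\pi_2(2-\pi_1)=2\big(a_1+a_2-\max(\pi_1,\pi_2)\big)\le2a_1a_2.$$

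Thus

$$\mathcal R'\le2\iint\rho_\eta(x-y)G'(x)\,\mathbb E[a_1a_2]\,dx\,dy+C\mathcal E.\tag{23}$$

Suppose that $|x-y|<\eta$ and $a_1a_2=1$. Then $X_1\ne0$ and $X_2\ne0$. By (16) and (18), the points $y$, $y+X_1$ and $x+X_2$ lie in $B(x,r(x))$, where $d$ is the Euclidean distance.

Since $v_1(x+X_2)=0$ and $v_1(x)>\varepsilon$, (S1) gives $|X_2|\ge(1-\varepsilon)v_1(x)$. Put $\ell=|X_1|$. By (22),

$$v_2(y)\ge(1-2\varepsilon)^2(1-\varepsilon)\ell\ge(1-5\varepsilon)\ell.$$

Hence $y$ belongs to the set

$$Y=\{y\in B(x,\eta):\ v_2(y)\ge(1-5\varepsilon)\ell,\ \ v_2(y+X_1)=0\},$$

which depends only on $x$ and $X_1$.

This set is thin in the direction $e=X_1/\ell$. Suppose that $y$ and $y+se$ both belong to $Y$, with $0<s\le\ell$. Comparing $y+se$ with $y+X_1$ by (S1), we get

$$(1-5\varepsilon)\ell\le v_2(y+se)\le\ell-s+\varepsilon^2.$$

Since $\ell\ge\varepsilon/2$ by (22), this gives $s\le7\varepsilon\ell$. So $Y$ meets every segment of length $\ell$ parallel to $e$ in measure at most $7\varepsilon\ell$. It therefore meets every line parallel to $e$ in measure at most $7\varepsilon(\ell+2\eta)\le C\varepsilon$.

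It follows that $|Y|\le C\varepsilon\eta^{N-1}$, and so $\int_Y\rho_\eta(x-y)\,dy\le C\varepsilon/\eta$. Inserting this in (23) gives $\mathcal R'\le C\mathcal E$. ∎

## 6. Doubling of variables

For $g\in L^1(\Omega)$, put

$$\omega_\eta(g)=\iint_{\Omega\times\Omega}\rho_\eta(x-y)|g(x)-g(y)|\,dx\,dy.$$

Define the kernel

$$k_\eta(x,y)=\operatorname{div}_y\big[\rho_\eta(x-y)(V(y)-V(x))\big]=\rho_\eta(x-y)\operatorname{div}V(y)+(V(x)-V(y))\cdot\nabla\rho_\eta(x-y).$$

For $0\le g\le1$, put

$$\mathcal C_\eta(g)=\iint_{\Omega\times\Omega}\big(|g(x)-g(y)|+1_{\Omega_\eta}(x)\big)\,|k_\eta(x,y)|\,dx\,dy.$$

**Lemma 9.** *We have $\mathcal C_\eta(g)\le C$, and $\mathcal C_\eta(g)\to0$ as $\eta\to0$ for each fixed $g$. If $V$ is Lipschitz, then $\mathcal C_\eta(g)\le C(\omega_\eta(g)+\eta)$.*

*Proof.* Extend $V$ to a field in $W^{1,1}(\mathbb R^N)$ and write $y=x+\eta z$. Then

$$\eta^N|k_\eta|\le C\,1_{\{|z|<1\}}\Big(|DV(x+\eta z)|+\int_0^1|DV(x+s\eta z)|\,ds\Big).$$

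The right side is bounded in $L^1$ and equi-integrable in $(x,z)$. The other factor in $\mathcal C_\eta(g)$ is bounded and tends to $0$ in measure. This proves the first two claims.

If $V$ is Lipschitz, then $\mathcal C_\eta(g)\le C\sup_{|h|\le\eta}\Delta(h)+C\eta$, where $\Delta(h)=\|g(\cdot+h)-g\|_{L^1(\mathbb R^N)}$. For $|h|\le\eta/4$, average the inequality $\Delta(h)\le\Delta(z)+\Delta(z+h)$ over $|z|\le\eta/4$. This gives

$$\Delta(h)\le C\int\rho_\eta\Delta\le C(\omega_\eta(g)+\eta).$$

Finally, $\Delta(4h)\le4\Delta(h)$. ∎

**Lemma 10.** *Let each of $(u_1,v_1)$ and $(u_2,v_2)$ be a $p$-solution or a solution of $(P_\infty)$, with the same data. Put*

$$I_\eta(t)=\iint_{\Omega\times\Omega}\rho_\eta(x-y)|u_1(t,x)-u_2(t,y)|\,dx\,dy.$$

*Then for every $t\in[0,T]$,*

$$I_\eta(t)\le\omega_\eta(u_0)+\int_0^t\Big(\mathcal R_\eta+\mathcal C_\eta(u_2)+\omega_\eta(F)+\omega_\eta(\operatorname{div}V)+2\int_{\Omega_\eta}|F|\Big)ds,$$

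*where $\mathcal R_\eta$ is formed from $F$, the sets $P_i$ and the measures $\nu_i$ at time $s$.*

*Proof.* Let a superscript $\kappa$ on a function or measure denote convolution in space with $\rho_\kappa$. The commutator lemma [DL, Lemma II.1] states that, for bounded $w$ and $V\in W^{1,1}$,

$$\operatorname{div}(wV)^\kappa-\operatorname{div}(w^\kappa V)\to0\quad\text{in }L^1(0,T;L^1_{\rm loc}(\Omega)).$$

So (13) gives, with an error that tends to zero in that space,

$$\partial_tw_i^\kappa+V\cdot\nabla w_i^\kappa=-w_i\operatorname{div}V-F1_{Z_i}-\nu_i^\kappa+o(1).$$

Put $W=w_1(t,x)-w_2(t,y)$ and $W^\kappa=w_1^\kappa(t,x)-w_2^\kappa(t,y)$. Let $\mathcal D=\partial_t+V(x)\cdot\nabla_x+V(y)\cdot\nabla_y$. The derivatives of the Sobolev function $W^\kappa$ vanish a.e. on its zero set. Hence

$$\mathcal D|W^\kappa|=\varsigma_\kappa\,\mathcal DW^\kappa$$

for every measurable $\varsigma_\kappa$ with $|\varsigma_\kappa|\le1$ and $\varsigma_\kappa W^\kappa=|W^\kappa|$.

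Let $P_{i,\kappa}=\{x:\overline B(x,\kappa)\subset P_i\cap\Omega\}$. On this set, $w_i^\kappa=0$ and $\nu_i^\kappa=0$. We may therefore choose

- $\varsigma_\kappa=1$ if $x\notin P_{1,\kappa}$ and $y\in P_{2,\kappa}$;
- $\varsigma_\kappa=-1$ if $x\in P_{1,\kappa}$ and $y\notin P_{2,\kappa}$;
- $\varsigma_\kappa=\operatorname{sgn}W^\kappa$ otherwise.

With this choice,

$$-\varsigma_\kappa\big(\nu_1^\kappa(x)-\nu_2^\kappa(y)\big)\le\big(1-2\cdot1_{P_{2,\kappa}}(y)\big)\nu_1^\kappa(x)+\big(1-2\cdot1_{P_{1,\kappa}}(x)\big)\nu_2^\kappa(y).$$

Along a subsequence, $\varsigma_\kappa\rightharpoonup\varsigma$ weak-$*$. The limit satisfies $\varsigma W=|W|$. It equals $1$ on $Z_1\times P_2$ and $-1$ on $P_1\times Z_2$.

Test with $\rho_\eta(x-y)\zeta_\delta(x)\zeta_\delta(y)$ and integrate over $(0,t)$. Let $\kappa\to0$, and then $\delta\to0$. By (4), the terms containing $\nabla\zeta_\delta$ are at most $Cb(\delta)$, which tends to $0$. At each time, three contributions remain.

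*Measure terms.* After integration in $y$, the function multiplying $\nu_1^\kappa$ is continuous in $x$ and converges uniformly as $\kappa\to0$. The masses are bounded by $\|F(s)\|_1$, so dominated convergence applies in time. The limit is

$$\int_\Omega\int_\Omega\rho_\eta(x-y)\big(1-2\cdot1_{P_2}(y)\big)\,dy\,d\nu_1(x)\le\int_\Omega(2\phi_2-1)\,d\nu_1.$$

The term with $\nu_2$ is symmetric.

*Source terms.* Checking the four products of the sets $Z_i$ and $P_i$, we find

$$-\varsigma\big(F(x)1_{Z_1}(x)-F(y)1_{Z_2}(y)\big)\le|F(x)-F(y)|-F(x)1_{P_1}(x)1_{Z_2}(y)-F(y)1_{Z_1}(x)1_{P_2}(y).$$

Since $\rho_\eta*1_{Z_i}=\phi_i$ on $\Omega\setminus\Omega_\eta$, the contribution is at most

$$\omega_\eta(F)-\int_{P_1}F\phi_2-\int_{P_2}F\phi_1+2\int_{\Omega_\eta}|F|.$$

*Transport terms.* Their integrand is

$$|W|\big(k_\eta+\rho_\eta\operatorname{div}V(x)\big)-\rho_\eta\varsigma\big(w_1(x)\operatorname{div}V(x)-w_2(y)\operatorname{div}V(y)\big),$$

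which equals

$$|W|k_\eta-\rho_\eta\varsigma\,w_2(y)\big(\operatorname{div}V(x)-\operatorname{div}V(y)\big).$$

Now $|W|$ differs from $|w_1(x)-w_2(x)|$ by at most $|u_2(x)-u_2(y)|$. Also $\int_\Omega k_\eta\,dy=0$ for $x\in\Omega\setminus\Omega_\eta$. So this contribution is at most $\mathcal C_\eta(u_2)+\omega_\eta(\operatorname{div}V)$.

Adding the three bounds proves the lemma. ∎

## 7. Proof of Theorem 1

Proposition 4 gives $p$-solutions and a solution $(u,v)$ of $(P_\infty)$. Apply Lemma 10 with $(u_2,v_2)=(u,v)$, in either of two cases:

- $(u_1,v_1)$ is any solution of $(P_\infty)$, and $\eta$ is small;
- $(u_1,v_1)$ is any $p$-solution, $p$ is large, and $\eta=p^{-1/2}$.

The quantity $\mathcal R_\eta$ does not change when $v_1$ is multiplied by a positive constant. A $0$-slice is also an $\varepsilon$-slice. So at a.e. time with $\|F(t)\|_1\le\eta^{-2}$, Lemma 7 lets us apply Proposition 8 with $\varepsilon=4C_0\eta^2\log(1/\eta)\le\eta$. At the other times we use the trivial bound $\mathcal R_\eta\le4\|F(t)\|_1$.

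Put

$$\Xi_\eta(t)=\inf_{G\text{ Lipschitz}}\big\{\|F(t)-G\|_1+L(G)\,\eta\log(1/\eta)\big\}.$$

This is a continuous function of $F(t)\in L^1(\Omega)$, hence measurable in $t$. It is at most $1+\|F(t)\|_1$, and it tends to $0$ with $\eta$. By Lemma 6 and the layer-cake formula,

$$\int_0^T\mathcal R_\eta^+\,dt\le C\int_0^T\Xi_\eta\,dt+C\int_0^1\mathfrak n(\eta/a)\,da+4\int_{\{\|F(t)\|_1>\eta^{-2}\}}\|F(t)\|_1\,dt.$$

The right side tends to $0$ with $\eta$. Under (R) it is $O(\eta\log(1/\eta))$: take $G=F(t)$, use $\mathfrak n(\delta)\le C\min(1,\delta)$, and note that the last term vanishes for small $\eta$.

Lemma 10 now gives, in both cases,

$$I_\eta(t)\le\delta_0(\eta)+\int_0^t\mathcal C_\eta(u(s))\,ds.\tag{24}$$

Here $\delta_0$ depends only on the data and tends to $0$ with $\eta$. Under (R), $\delta_0(\eta)\le C\eta\log(1/\eta)$, because the remaining data terms in Lemma 10 are $O(\eta)$.

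Taking $u_1=u$ in (24), we obtain

$$\omega_\eta(u(t))\le\delta_0(\eta)+\int_0^t\mathcal C_\eta(u(s))\,ds.\tag{25}$$

The triangle inequality gives $\|u_1(t)-u(t)\|_1\le I_\eta(t)+\omega_\eta(u(t))+|\Omega_\eta|$. Therefore

$$\sup_{0\le t\le T}\|u_1(t)-u(t)\|_1\le2\delta_0(\eta)+2\int_0^T\mathcal C_\eta(u(s))\,ds+C\eta.\tag{26}$$

The right side does not depend on $u_1$. It tends to $0$ with $\eta$, by Lemma 9 and dominated convergence. In the first case this proves uniqueness of the density. In the second case it proves **(c)**.

By (25), $\rho_\eta*u(t)\to u(t)$ in $L^1(\Omega)$, uniformly in $t$. Each map $t\mapsto\rho_\eta*u(t)$ is continuous into $L^1(\Omega)$, because $u$ is weak-$*$ continuous. Hence $u\in C([0,T];L^1(\Omega))$, which completes **(a)**.

Part **(b)** follows from Proposition 4(i) and (c).

Finally, assume (R). By Lemma 9, $\mathcal C_\eta(u(s))\le C(\omega_\eta(u(s))+\eta)$. Gronwall's lemma applied to (25) gives

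$$\sup_{0\le t\le T}\omega_\eta(u(t))\le C\eta\log(1/\eta).$$

So the right side of (26) is $O(\eta\log(1/\eta))$. With $\eta=p^{-1/2}$, this proves **(d)** for large $p$. For the remaining $p\ge p_0$, it follows from $|u_p-u|\le1$ after enlarging $C$. ∎
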